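\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Chordal Barriers and Counterexamples to Two Conjectures of Schwartz on Inscribed Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

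\begin{abstract}
We disprove two conjectures of Schwartz on connected families of rectangles inscribed in a Jordan curve. Schwartz showed that every Jordan curve carries a family of one of three types, called elliptic, hyperbolic and parabolic. He conjectured that a hyperbolic family, which contains every aspect ratio, always exists, and that a parabolic family, which contains arbitrarily small rectangles, never does. Either conjecture would imply the square peg conjecture. We first construct real analytic convex curves, arbitrarily close to the circle, on which the angle between the diagonals varies by less than any prescribed amount in every connected family. The same holds for all nearby convex curves, and so for open sets of polygons. We then construct a Jordan curve, smooth away from two points, which has a parabolic family and no family of the other two types. Hence none of the three cases can be removed from Schwartz's theorem. Both constructions can be described in terms of a second order expansion of the chordal distance transform near a curve of degenerate critical points.
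\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Peg problems ask which polygons can be placed, up to similarity, with all their vertices on a given closed curve. The oldest is Toeplitz's conjecture of 1911 that every Jordan curve in the plane inscribes a square. One way to approach it is by continuation. The rectangles inscribed in a generic curve form a one-dimensional manifold, and one may try to follow a component of this manifold from a thin rectangle to a square. In this article we study how far such a continuation can go.

The main structural result on this question is Schwartz's trichotomy~\cite{Schwartz}, which we state in Theorem~\ref{thm:trichotomy}. Every Jordan curve has a connected family of inscribed rectangles whose vertices cover all but at most four points of the curve, and this family can be taken to be of one of three types. An \emph{elliptic} family contains a square and has areas bounded below. A \emph{hyperbolic} family contains every aspect ratio and has diameters bounded below. A \emph{parabolic} family contains arbitrarily small rectangles. In Remarks (3) and (4) of the introduction to~\cite{Schwartz}, Schwartz made two conjectures:
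\begin{enumerate}
\item (\emph{Hyperbolic conjecture}) Every Jordan curve has a hyperbolic family; and
\item (\emph{Parabolic conjecture}) No Jordan curve has a parabolic family.
\end{enumerate}
As he pointed out, the first would imply that every Jordan curve inscribes rectangles of all aspect ratios, and the second would imply Toeplitz's conjecture.

We show that both conjectures are false. In Theorem~\ref{thm:convex} we find analytic convex curves on which every connected family of inscribed rectangles has nearly constant shape, measured by the angle between the diagonals. These curves do inscribe rectangles of every aspect ratio, but as many different components as we please are needed to supply them. The property survives small convex perturbations, so the hyperbolic conjecture also fails for generic polygons (Corollary~\ref{cor:polygons}). In Theorem~\ref{thm:graphs} we find a curve, made of two Lipschitz graphs, on which any connected family whose vertices are dense in the curve consists of very thin rectangles. This curve has only the parabolic case. Together with the ellipse, these examples show that the trichotomy is sharp; see Table~\ref{tab:summary}.

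\begin{table}[h]
\centering
\begin{tabular}{|p{0.43\linewidth}|c|c|c|}
\hline
 & Elliptic & Hyperbolic & Parabolic\\ \hline
Non-circular ellipse~\cite{Schwartz} & No & Yes & No\\ \hline
Convex curves of Theorem~\ref{thm:convex} & Yes & No & No\\ \hline
Two-graph curves of Theorem~\ref{thm:graphs} & No & No & Yes\\ \hline
\end{tabular}
\caption{Which types of family occur on which curves. Each case of the trichotomy is the only one that occurs on some Jordan curve.}
\label{tab:summary}
\end{table}

\subsection*{Barriers}

We use the terminology of Binnie, Sumray and Yim~\cite{BSY}, who study a loop $\gamma$ through its \emph{chordal distance transform} $\DT_\gamma$. This is half the squared length of a chord, regarded as a function on the M\"obius band of all chords. They read the geometry of the loop from the critical points of $\DT_\gamma$, and show that those off the boundary are generically non-degenerate. We work next to two configurations where $\DT_\gamma$ has a whole curve of critical points: the circle, whose diameters form a ridge, and a pair of parallel segments, whose common perpendiculars form a valley.

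After a small perturbation of either configuration, an inscribed rectangle gives two chords near the critical curve on which $\DT_\gamma$ takes the same value. To leading order this says $W(x)=W(y)$, where $x,y$ are the positions of the two chords and $W$ is the height of $\DT_\gamma$ along the ridge or valley. This is the mountain climbing equation. For a generic $W$ its solutions connect a maximum to a minimum, just as Schwartz's conjectures predict. However, the two chords are displaced from the critical curve, each by an amount which depends on \emph{both} $x$ and $y$. This contributes a second order term which is not a difference $W(x)-W(y)$. We choose perturbations for which the two terms have the same size, and use them to disconnect the space $I(\gamma)$ of inscribed rectangles.

\begin{definition}\label{def:barrier}
A \emph{barrier} for a Jordan curve $\gamma$ is a continuous function $B:I(\gamma)\to\R$ which vanishes nowhere.
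\end{definition}

\begin{remark}\label{rem:barrier}
A barrier has constant sign on every connected subset of $I(\gamma)$. To verify that a given function is a barrier, we only have to show that certain rectangles are \emph{not} inscribed. An approximate equation for inscribed rectangles is enough for this, and we need no transversality.
\end{remark}

\subsection*{Related Work}

\paragraph{Rectangles of prescribed shape}
Vaughan proved that every Jordan curve inscribes some rectangle, by mapping each chord to its midpoint and its length (see~\cite{Meyerson}). All aspect ratios are now known to occur in smooth convex curves~\cite{AA}, in smooth curves~\cite{GL21}, in rectifiable curves~\cite{AI}, and in several rougher classes~\cite{AI26,LP}. For an arbitrary Jordan curve, Greene and Lobb obtain a set of aspect ratios of positive measure~\cite{GL26}. Their spectral invariants~\cite{GL24} depend continuously on the aspect ratio, and for smooth curves each value is attained by an inscribed rectangle. None of these results says whether the rectangles themselves can be chosen continuously. Theorem~\ref{thm:convex} shows that in general they cannot.

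\paragraph{Connected families of rectangles}
The closest work to ours is that of Schwartz~\cite{Schwartz,SchwartzSweep}. For a generic polygon he shows that $I(\gamma)$ is a one-manifold containing a hyperbolic arc or an elliptic loop, and he derives an integral formula along its components. The manifold structure for generic smooth curves is established in~\cite{GL26}. Schwartz observes that curves with four-fold rotational symmetry have elliptic families, and sketches an example without that symmetry. He does not exclude hyperbolic families on these curves. We know of no earlier curve without a hyperbolic family, or with a parabolic one.

\paragraph{Other sources of ideas}
The mountain climbing problem and its use in moving chords around curves are described in~\cite{GPY}. Our barriers are similar in spirit to Tabachnikov's solution of the equal tangents problem~\cite{Tab}. He constructs an oval and a loop around it from which the two tangent segments are never equal; there too, an essential loop avoids a locus which one expects it to cross. The class of curves formed by two graphs of small Lipschitz constant was studied by Tao~\cite{Tao}, who proved that they inscribe squares.

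\subsection*{Outline}

Section~\ref{sec:background} fixes coordinates for rectangles and states the two theorems of Schwartz that we use. Section~\ref{sec:general} contains two elementary lemmas: a trigonometric inequality which produces all our barriers, and a lower bound on the size of rectangles in convex curves. In Section~\ref{sec:convex} we perturb the circle and disprove the hyperbolic conjecture. In Section~\ref{sec:graphs} we perturb a thin strip and disprove the parabolic conjecture. We close with some questions in Section~\ref{sec:discussion}.

\section{Background}
\label{sec:background}

In this section we set up notation for rectangles and chords, and recall the trichotomy. We identify the plane with $\C$ and write $\ip{\cdot}{\cdot}$ for its Euclidean inner product. A Jordan curve is \emph{convex} if it bounds a convex set.

\subsection{Inscribed Rectangles and the Chordal Distance Transform}

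A \emph{rectangle} is a quadruple $(z_1,z_2,z_3,z_4)\in\C^4$ of distinct points which are the vertices of a Euclidean rectangle in anticlockwise order. It can be written as
\begin{equation}\label{eq:coords}
z_1=c+re^{ix},\qquad z_2=c+re^{iy},\qquad z_3=c-re^{ix},\qquad z_4=c-re^{iy},
\end{equation}
where
\[
x=\varphi-\theta/2,\qquad y=\varphi+\theta/2,
\]
for a unique centre $c\in\C$, radius $r>0$, direction $\varphi\in\R/2\pi\Z$ and \emph{aspect angle} $\theta\in(0,\pi)$. These are continuous functions of the rectangle. The \emph{aspect ratio} is $\rho=|z_3-z_2|/|z_2-z_1|=\cot(\theta/2)$.

For a Jordan curve $\gamma\subset\C$, let $I(\gamma)\subset\C^4$ be the space of rectangles with all four vertices on $\gamma$. For $S\subset I(\gamma)$, let $V(S)\subset\gamma$ be the set of all vertices of members of $S$.

Following~\cite{BSY}, the (smoothed) chordal distance transform of $\gamma$ is the function
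\[
\DT_\gamma(\{z,z'\})=\tfrac12|z-z'|^2
\]
on unordered pairs of points of $\gamma$. It takes equal values on the two diagonals of an inscribed rectangle, and on each pair of opposite sides. We use the diagonals in Section~\ref{sec:convex} and a pair of sides in Section~\ref{sec:graphs}.

\subsection{Schwartz's Trichotomy}

\begin{definition}\label{def:types}
A connected set $S\subset I(\gamma)$ is
\begin{enumerate}
\item[(E)] an \emph{elliptic family} if the areas of its members have a positive lower bound, $1\in\rho(S)$, and $V(S)=\gamma$;
\item[(H)] a \emph{hyperbolic family} if the diameters of its members have a positive lower bound, $\rho(S)=(0,\infty)$, and $V(S)$ omits at most four points of $\gamma$;
\item[(P)] a \emph{parabolic family} if it has members of every sufficiently small diameter, and $V(S)$ omits at most two points of $\gamma$.
\end{enumerate}
\end{definition}

An inscribed rectangle is \emph{graceful} if its vertices also occur in anticlockwise order along $\gamma$.

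\begin{theorem}[{\cite[Theorem 1.1]{Schwartz}}]\label{thm:trichotomy}
Every Jordan curve has an elliptic, a hyperbolic or a parabolic family consisting of graceful rectangles.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.5 and 1.7]{Schwartz}}]\label{thm:generic}
For $\gamma$ in an open dense set of polygons, $I(\gamma)$ is a piecewise smooth one-manifold. It has a component which is either an arc along which $\rho$ tends to $0$ at one end and to $\infty$ at the other, or a loop which is invariant under cyclic relabelling of the vertices.
\end{theorem}

These two kinds of component are called \emph{hyperbolic} and \emph{elliptic} respectively. Our non-existence results will apply to all connected subsets of $I(\gamma)$, whether or not their members are graceful.

\section{General Tools for Constructing Barriers}
\label{sec:general}

In this section we prove two lemmas which do not depend on the choice of curve. The first is used in both constructions, and the second keeps rectangles from shrinking in the convex case.

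\subsection{A Trigonometric Inequality}

In both constructions, inscribed rectangles will be approximate zeros of a function of the form
\begin{equation}\label{eq:G}
G_\beta(s,\tau)=a(\tau)\sin s+\beta\, b(\tau)\cos 2s .
\end{equation}
For $\beta=0$, the zero set is a grid of lines $s\in\pi\Z$ and $a(\tau)=0$, and the signs form a chessboard pattern. The factor $\cos 2s$ equals $1$ at every crossing of the grid. So a small $\beta$ joins up the cells of one sign all along a horizontal line, and we can pass through them by a sine wave.

\begin{lemma}\label{lem:wave}
Let $a,b$ be $C^1$ functions near $\tau_*\in\R$, with $a(\tau_*)=0$, $a'(\tau_*)\neq0$ and $b(\tau_*)\neq0$. For every $\lambda_0>0$ there are $\lambda\in(-\lambda_0,\lambda_0)$ and $\beta_0>0$ with the following property. For each $\beta\in(0,\beta_0]$, the function
\[
s\longmapsto G_\beta(s,\tau_*+\lambda\sin s),\qquad s\in\R,
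\]
has the sign of $b(\tau_*)$ and is bounded away from zero.
\end{lemma}

\begin{proof}
Replacing $(a,b)$ by $(-a,-b)$ if necessary, we assume $b(\tau_*)>0$. Choose $\lambda\ne0$ with the sign of $a'(\tau_*)$, so small that $|\lambda|<\lambda_0$ and that, for some constants $b_0,b_1$,
\[
a'(\tau)/a'(\tau_*)\geq\tfrac12,\qquad 0<b_0\leq b(\tau)\leq b_1\qquad\text{whenever }|\tau-\tau_*|\leq|\lambda|.
\]
Put $\mu=\frac12\lambda a'(\tau_*)>0$ and $v=\sin s$. The mean value theorem gives $a(\tau_*+\lambda v)\,v\geq\mu v^2$. As $\cos2s=1-2v^2$,
\[
G_\beta(s,\tau_*+\lambda v)\geq(\mu-2\beta b_1)v^2+\beta b_0 .
\]
This is at least $\beta b_0$ when $0<\beta\leq\beta_0:=\mu/(2b_1)$.
\end{proof}

\begin{remark}
A function $W(x)-W(y)$, with $W$ continuous and periodic, vanishes somewhere on any path along which both $x$ and $y$ run through a full period. Indeed, it is non-negative when $x$ is at a maximum of $W$, and non-positive when $y$ is. This is why we have to go beyond the mountain climbing equation.
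\end{remark}

\subsection{Rectangles in Convex Curves}

\begin{lemma}\label{lem:large}
If a convex Jordan curve $\gamma$ encloses an open disc of radius $r_0$, then every rectangle in $I(\gamma)$ has radius $r\geq r_0$.
\end{lemma}

\begin{proof}
Choose orthonormal coordinates in which the vertices are $(\pm p_1,\pm p_2)$ with $p_1,p_2>0$, and the centre $(o_1,o_2)$ of the disc has $o_1,o_2\geq0$. The point $q=(\max(o_1,p_1),\max(o_2,p_2))$ is within distance $(p_1^2+p_2^2)^{1/2}=r$ of that centre. If $r<r_0$, then $q$ lies in the interior of the convex set bounded by $\gamma$.

Let $z=(p_1,p_2)$, and let $z',z''$ be the vertices adjacent to it. Then $q=z+\alpha'(z-z')+\alpha''(z-z'')$ for some $\alpha',\alpha''\geq0$, so
\[
z=\frac{q+\alpha'z'+\alpha''z''}{1+\alpha'+\alpha''}.
\]
This is a convex combination which gives positive weight to an interior point. Hence $z$ is an interior point, contradicting $z\in\gamma$.
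\end{proof}

\section{Convex Curves Near the Circle}
\label{sec:convex}

We now disprove the hyperbolic conjecture. For an odd integer $k\geq3$, constants $A,\beta>0$ and a small $\eta>0$, let $\gamma_\eta$ be the curve with polar equation
\begin{equation}\label{eq:curve}
|z|^2=1+2\eta\cos kt+\eta^2\big(A\cos2kt-\beta\sin4kt\big),\qquad t=\arg z .
\end{equation}
As $\eta\to0$ it converges to the unit circle with all derivatives. So for small $\eta$ it is a real analytic convex Jordan curve of positive curvature.

\begin{theorem}\label{thm:convex}
For every odd $k\geq3$ there are $A,\beta>0$ such that the following holds for all sufficiently small $\eta>0$. If $\gamma=\gamma_\eta$, or more generally if $\gamma$ is a convex Jordan curve sufficiently close to $\gamma_\eta$ in Hausdorff distance, then for every connected set $S\subset I(\gamma)$ the interval $\theta(S)$ has length at most $3\pi/(2k)$.

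In particular, $\gamma$ has an elliptic family, but no hyperbolic or parabolic family.
\end{theorem}

We derive the approximate equation for rectangles in $\gamma_\eta$ in Section~\ref{ssec:ridge}. We then construct $k-1$ barriers and prove the theorem in Section~\ref{ssec:convexbarriers}.

\subsection{The Transform Near the Ridge}
\label{ssec:ridge}

Let $G_\beta$ be given by~\eqref{eq:G} with
\begin{equation}\label{eq:ab}
a(\theta)=A\sin k\theta-k\,\frac{1-\cos\theta\cos k\theta}{\sin\theta},\qquad b(\theta)=\sin2k\theta .
\end{equation}

\begin{proposition}\label{prop:ridge}
Fix $k,A,\beta$ as above and $\theta_0\in(0,\pi/2)$. There is a constant $C$ such that, for all small $\eta>0$, every rectangle in $I(\gamma_\eta)$ with $\theta_0\leq\theta\leq\pi-\theta_0$ satisfies
\[
|G_\beta(2k\varphi,\theta)|\leq C\eta .
\]
\end{proposition}

\begin{proof}
We use the coordinates~\eqref{eq:coords}. All implied constants depend only on $k,A,\beta,\theta_0$. Write the right-hand side of~\eqref{eq:curve} as $1+2\eta h(t)+\eta^2H(t)$. Since $k$ is odd,
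\begin{equation}\label{eq:parity}
h(t+\pi)=-h(t),\qquad H(t+\pi)=H(t).
\end{equation}

We first locate the rectangle roughly. We have the identities
\begin{equation}\label{eq:sumdiff}
|z_1|^2+|z_3|^2=2|c|^2+2r^2,\qquad |z_1|^2-|z_3|^2=4r\ip{c}{e^{ix}},
\end{equation}
and likewise for $z_2,z_4$ with $y$ in place of $x$. As $|z_j|^2=1+O(\eta)$, the first identity gives $r\leq1+O(\eta)$. Lemma~\ref{lem:large} gives $r\geq1-O(\eta)$. By the second identity, $\ip{c}{e^{ix}}$ and $\ip{c}{e^{iy}}$ are $O(\eta)$. Since $\sin\theta\geq\sin\theta_0$, it follows that $c=O(\eta)$.

Let $d_x=\ip{c}{ie^{ix}}$ and $d_y=\ip{c}{ie^{iy}}$ be the signed distances of the two diagonals from the origin. Then
\[
z_1=e^{ix}\big(r+\ip{c}{e^{ix}}+id_x\big),\qquad z_3=-e^{ix}\big(r-\ip{c}{e^{ix}}-id_x\big),
\]
so $\arg z_1=x+d_x+O(\eta^2)$ and $\arg z_3=x+\pi-d_x+O(\eta^2)$. Substituting in~\eqref{eq:curve} and using~\eqref{eq:parity}, we obtain
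\begin{align*}
|z_1|^2&=1+2\eta h(x)+2\eta h'(x)d_x+\eta^2H(x)+O(\eta^3),\\
|z_3|^2&=1-2\eta h(x)+2\eta h'(x)d_x+\eta^2H(x)+O(\eta^3).
\end{align*}
By~\eqref{eq:sumdiff}, the difference and the sum of these equations give
\begin{align}
\ip{c}{e^{ix}}&=\eta h(x)+O(\eta^2),\label{eq:centre}\\
\tfrac12\DT_{\gamma_\eta}(\{z_1,z_3\})=r^2&=1-|c|^2+2\eta h'(x)d_x+\eta^2H(x)+O(\eta^3).\label{eq:transform}
\end{align}
The same formulae hold for the diagonal $\{z_2,z_4\}$, with $y$ in place of $x$.

Next, $e^{iy}=e^{ix}\cos\theta+ie^{ix}\sin\theta$ and $e^{ix}=e^{iy}\cos\theta-ie^{iy}\sin\theta$. Taking inner products with $c$ and using~\eqref{eq:centre} for both diagonals, we find
\[
d_x=\eta\,\frac{h(y)-h(x)\cos\theta}{\sin\theta}+O(\eta^2),\qquad
d_y=\eta\,\frac{h(y)\cos\theta-h(x)}{\sin\theta}+O(\eta^2).
\]
The transform has the same value on the two diagonals. Subtracting the two instances of~\eqref{eq:transform} and dividing by $2\eta^2$ therefore gives
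\begin{equation}\label{eq:general}
\frac{H(x)-H(y)}{2}+\frac{h'(x)h(y)+h(x)h'(y)-\big(h(x)h'(x)+h(y)h'(y)\big)\cos\theta}{\sin\theta}=O(\eta).
\end{equation}
Finally, with $h(t)=\cos kt$ and $H(t)=A\cos2kt-\beta\sin4kt$, we have
\begin{align*}
\tfrac12\big(H(x)-H(y)\big)&=A\sin2k\varphi\,\sin k\theta+\beta\cos4k\varphi\,\sin2k\theta,\\
h'(x)h(y)+h(x)h'(y)&=-k\sin2k\varphi,\\
h(x)h'(x)+h(y)h'(y)&=-k\sin2k\varphi\,\cos k\theta .
\end{align*}
Thus the left-hand side of~\eqref{eq:general} is $G_\beta(2k\varphi,\theta)$.
\end{proof}

\subsection{Barriers and their Stability}
\label{ssec:convexbarriers}

If the second term of $a$ in~\eqref{eq:ab} were absent, every zero of $a$ would be a zero of $b$, and Lemma~\ref{lem:wave} would not apply. That term moves the zeros of $a$ off those of $b$.

\begin{lemma}\label{lem:zeros}
If $A$ is sufficiently large, then for each $j=1,\dots,k-1$ there is $\theta_j$ such that
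\[
|\theta_j-j\pi/k|<\pi/(8k),\qquad a(\theta_j)=0,\qquad a'(\theta_j)\neq0,\qquad b(\theta_j)\neq0 .
\]
\end{lemma}

\begin{proof}
As $A\to\infty$, the function $a/A$ converges to $\sin k\theta$ in $C^1$ on the interval $|\theta-j\pi/k|\leq\pi/(8k)$. On this interval $\sin k\theta$ has non-vanishing derivative, and it has opposite signs at the two endpoints. So for large $A$ the function $a$ has a simple zero $\theta_j$ in the interior. We have $\cos k\theta_j\neq0$ by the location of $\theta_j$. Since $|\cos\theta_j|<1$, the equation $a(\theta_j)=0$ gives $\sin k\theta_j>0$. Hence $b(\theta_j)=2\sin k\theta_j\cos k\theta_j\neq0$.
\end{proof}

Fix such an $A$. Apply Lemma~\ref{lem:wave} at each $\theta_j$ with $\lambda_0=\pi/(8k)$ to obtain numbers $\lambda_j$, and fix one $\beta>0$ which is small enough for all $j$. Define continuous functions on the space of all rectangles by
\[
B_j=\theta-\theta_j-\lambda_j\sin2k\varphi,\qquad j=1,\dots,k-1.
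\]
By construction,
\begin{equation}\label{eq:window}
B_j<0\ \text{ if }\ \theta\leq(j-\tfrac14)\frac{\pi}{k},\qquad B_j>0\ \text{ if }\ \theta\geq(j+\tfrac14)\frac{\pi}{k}.
\end{equation}

\begin{proposition}\label{prop:convexbarriers}
For all small $\eta>0$, the functions $B_1,\dots,B_{k-1}$ are barriers for $\gamma_\eta$, and for every convex Jordan curve sufficiently close to $\gamma_\eta$ in Hausdorff distance.
\end{proposition}

\begin{proof}
Put $\theta_0=3\pi/(4k)$. By~\eqref{eq:window}, a rectangle with $B_j=0$ has $\theta_0\leq\theta\leq\pi-\theta_0$. By Lemma~\ref{lem:wave} it also has $|G_\beta(2k\varphi,\theta)|\geq\kappa$, for a constant $\kappa>0$ independent of $\eta$. Proposition~\ref{prop:ridge} shows that it is not inscribed in $\gamma_\eta$ once $\eta$ is small and $C\eta<\kappa$.

Fix such an $\eta$, small enough that $\gamma_\eta$ encloses the disc $|z|<3/4$. Suppose that convex Jordan curves $\gamma^n$ converge to $\gamma_\eta$, and that $R_n\in I(\gamma^n)$ satisfy $B_j(R_n)=0$ for some fixed $j$. The support functions of the curves converge uniformly, so $\gamma^n$ encloses the disc $|z|<1/2$ for large $n$. By Lemma~\ref{lem:large}, $R_n$ then has radius at least $1/2$. Its aspect angle lies in $[\theta_0,\pi-\theta_0]$, and its vertices are bounded. So a subsequence converges to a rectangle $R$ with four distinct vertices. Then $R\in I(\gamma_\eta)$ and $B_j(R)=0$, which we have just excluded.
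\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $\gamma$ be as in Proposition~\ref{prop:convexbarriers}, and let $S\subset I(\gamma)$ be connected. If the interval $\theta(S)\subset(0,\pi)$ were longer than $3\pi/(2k)$, it would contain both numbers $(j\pm\frac14)\pi/k$ for some integer $j$, necessarily with $1\leq j\leq k-1$. By~\eqref{eq:window} the barrier $B_j$ would take both signs on $S$, which is impossible.

As $3\pi/(2k)<\pi$, there is no hyperbolic family. By Lemma~\ref{lem:large} there is no parabolic family. Theorem~\ref{thm:trichotomy} then provides an elliptic family.
\end{proof}

\begin{corollary}\label{cor:polygons}
Let $\epsilon>0$. For all sufficiently large $N$ there is a non-empty open set of convex $N$-gons $\gamma$ such that $I(\gamma)$ is a one-manifold with an elliptic component and no hyperbolic component, and $\theta$ varies by less than $\epsilon$ on every component.
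\end{corollary}

\begin{proof}
Choose an odd $k\geq3$ with $3\pi/(2k)<\epsilon$, and fix $\gamma_\eta$ as in Theorem~\ref{thm:convex}. Consider the polygon with vertices on $\gamma_\eta$ at $N$ equally spaced polar angles. Its vertices are in strictly convex position, so all nearby $N$-gons are convex. For large $N$, Theorem~\ref{thm:convex} applies to an open neighbourhood of this polygon. Intersect that neighbourhood with the open dense set of Theorem~\ref{thm:generic}.
\end{proof}

\begin{example}
One barrier is enough to exclude a hyperbolic family. For $k=3$ and $A=9$ we compute $a(\pi/4)=0$, $a'(\pi/4)=-12\sqrt2$ and $b(\pi/4)=-1$. So if first $\beta>0$ and then $\eta>0$ are chosen small, the convex curve
\[
|z|^2=1+2\eta\cos3t+\eta^2(9\cos6t-\beta\sin12t)
\]
has a barrier near $\theta=\pi/4$. On this curve, no inscribed rectangle with $\theta\leq\pi/6$ can be deformed to a square through inscribed rectangles.
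\end{example}

\section{Curves Formed by Two Graphs}
\label{sec:graphs}

We turn to the parabolic conjecture. A regular $C^1$ curve inscribes no very small rectangles, since its short chords near any point are almost parallel. So we need a singular point, and a barrier which persists at all scales near it. We obtain both from a self-similar curve.

\begin{theorem}\label{thm:graphs}
Let $0<\epsilon\leq1/2$. There are $X>0$ and $\epsilon$-Lipschitz functions $f,g:[0,X]\to\R$, smooth on $(0,X]$, with $g<f$ on $(0,X)$ and $g=f$ at $0$ and $X$, such that the Jordan curve $\gamma$ formed by their graphs has the following property. There is a non-empty open arc $J\subset\gamma$ such that, whenever $S\subset I(\gamma)$ is connected and $V(S)$ meets $J$, the shorter side of every member of $S$ is less than $\epsilon$ times its longer side.

In particular, $\gamma$ has a parabolic family, but no elliptic or hyperbolic family. No parabolic family of $\gamma$ contains a square.
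\end{theorem}

In Section~\ref{ssec:valley} we describe the rectangles inscribed between two close graphs, and derive an approximate equation for them. In Section~\ref{ssec:selfsimilar} we choose self-similar functions for which this equation fails along a path leading to the origin. In Section~\ref{ssec:closing} we close up the curve and prove the theorem.

\subsection{The Transform Near the Valley}
\label{ssec:valley}

In this subsection $f,g:[0,X]\to\R$ are any $\frac12$-Lipschitz functions with $g<f$ on $(0,X)$ and $g=f$ at the endpoints, and $\gamma$ is the union of their graphs. We call the two common points of the graphs the \emph{tips}. For $x_1<x_2$ we write
\[
m=m(x_1,x_2)=\frac{f(x_2)-f(x_1)}{x_2-x_1}.
\]

\begin{lemma}\label{lem:shape}
No rectangle in $I(\gamma)$ has a vertex at a tip. The vertices of each are, in some order,
\[
P_i=(x_i,f(x_i)),\qquad Q_i=P_i+t\,(m,-1),\qquad i=1,2,
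\]
where $0<x_1<x_2<X$, $t>0$, and $Q_1,Q_2$ lie on the graph of $g$. The numbers $x_1,x_2$ are continuous functions on $I(\gamma)$. Moreover,
\begin{equation}\label{eq:thickness}
\tfrac34t\leq(f-g)(\xi)\leq\tfrac54t\qquad\text{for }\xi\in\{x_1,\ x_2,\ x_1+tm,\ x_2+tm\}.
\end{equation}
\end{lemma}

\begin{proof}
Any three vertices of a rectangle form a right angle, whereas chords of one graph have slopes in $[-\frac12,\frac12]$. So neither graph contains three vertices. Hence each contains exactly two, and no vertex is a tip.

Call a non-zero vector $(v_1,v_2)$ \emph{steep} if $|v_2|\geq2|v_1|$. Since $f(x)-g(x')\geq-\frac12|x-x'|$, a steep vector which leads from the graph of $g$ to the graph of $f$ has positive second coordinate.

Suppose the two vertices on the graph of $f$ are opposite. Write them as $c\pm v$, and the other two as $c\pm v'$, where $v,v'$ have positive first coordinates. Both vectors have slope in $[-\frac12,\frac12]$, and so does $v+v'$. As $|v|=|v'|$, the vector $v-v'$ is perpendicular to $v+v'$ and hence steep. But $v-v'$ leads from $c+v'$ to $c+v$, and $v'-v$ leads from $c-v'$ to $c-v$. They cannot both have positive second coordinate.

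So the two vertices $P_1,P_2$ on the graph of $f$ are adjacent. The others are $P_i+t(m,-1)$ for some $t\ne0$, and $t>0$ because $(m,-1)$ is steep. Since no vertex is a tip, the labels of the vertices on the graph of $f$ are locally constant on $I(\gamma)$, which gives the continuity. Finally, $g(x_i+tm)=f(x_i)-t$ implies
\begin{align}
(f-g)(x_i)&=t+g(x_i+tm)-g(x_i),\label{eq:exact}\\
(f-g)(x_i+tm)&=t+f(x_i+tm)-f(x_i).\nonumber
\end{align}
Both right-hand sides are within $\frac12t|m|\leq t/4$ of $t$.
\end{proof}

The transform takes the value $\frac12t^2(1+m^2)$ on both sides $\{P_1,Q_1\}$ and $\{P_2,Q_2\}$. When the two graphs are close, we can estimate $t$ from each side separately and compare the results. For a positive function $w$, put
\begin{equation}\label{eq:defect}
D_w(x_1,x_2)=\log\frac{w(x_2)}{1+mf'(x_2)}-\log\frac{w(x_1)}{1+mf'(x_1)} .
\end{equation}

\begin{proposition}\label{prop:valley}
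Let $f,w$ be continuous on $[0,X]$ and smooth on $(0,X]$. Suppose that $|f'|\leq\frac14$, that $xf''(x)$ is bounded, that $|w'|\leq\Lambda$, and that $w$ is positive on $(0,X)$ and zero at the endpoints. Let $g=f-\delta w$. There is a constant $C$ such that, for all small $\delta>0$, every rectangle in $I(\gamma)$ satisfies
\[
t\leq\tfrac43\Lambda\delta\,x_1,\qquad |D_w(x_1,x_2)|\leq C\delta .
\]
\end{proposition}

\begin{proof}
Take $\delta\leq1/(4\Lambda)$, so that $g$ is $\frac12$-Lipschitz and Lemma~\ref{lem:shape} applies. Implied constants below depend only on $f$ and $w$. As $w(x)\leq\Lambda x$, inequality~\eqref{eq:thickness} gives $t\leq\frac43\Lambda\delta x_i\leq x_i/3$ for $i=1,2$.

By~\eqref{eq:exact} and the mean value theorem, $\delta w(x_i)=t\,(1+mg'(\xi_i))$ for some $\xi_i\in(0,X)$ with $|\xi_i-x_i|\leq t$. Between $x_i$ and $\xi_i$ we have $f''=O(1/x_i)$. Therefore
\[
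g'(\xi_i)=f'(\xi_i)-\delta w'(\xi_i)=f'(x_i)+O(t/x_i)+O(\delta)=f'(x_i)+O(\delta).
\]
Since $|mf'(x_i)|\leq1/16$, it follows that
\[
\log\frac{w(x_i)}{1+mf'(x_i)}=\log\frac{t}{\delta}+O(\delta),\qquad i=1,2.
\]
Subtracting these two equations completes the proof.
\end{proof}

\subsection{A Self-Similar Barrier}
\label{ssec:selfsimilar}

Let $\tau_*=\pi/8$ and $A=\tan\tau_*/(4\tau_*)$. For the rest of this section, $G_\beta$ is given by~\eqref{eq:G} with
\[
a(\tau)=\frac{\sin^2\tau}{\tau}-2A\sin2\tau=\sin\tau\cos\tau\Big(\frac{\tan\tau}{\tau}-4A\Big),\qquad b(\tau)=-2\sin4\tau .
\]
The function $\tan\tau/\tau$ has positive derivative on $(0,\pi/2)$, so $\tau_*$ is a simple zero of $a$. Also $b(\tau_*)=-2$. By Lemma~\ref{lem:wave} we can fix $\lambda$ with $|\lambda|<\pi/16$, and $\beta,\kappa>0$, such that
\begin{equation}\label{eq:negative}
G_\beta(s,\tau_*+\lambda\sin s)\leq-\kappa\qquad\text{for all }s\in\R.
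\end{equation}
For $0<\eta<1/8$ put $K=\eta^{-3}$. For $x>0$ write $u=K\log x$, and define
\begin{equation}\label{eq:fw}
f(x)=\frac{\eta}{K}\,x\sin u,\qquad w_0(x)=x\exp\!\big(\eta^2(A\cos2u-\beta\sin4u)\big).
\end{equation}
We set $f(0)=w_0(0)=0$. Then
\begin{equation}\label{eq:fprime}
f'(x)=\eta\big(\cos u+K^{-1}\sin u\big),
\end{equation}
so $|f'|\leq2\eta$. Both $xf''(x)$ and $w_0'(x)$ are continuous periodic functions of $u$, and hence bounded for each fixed $\eta$.

We transfer the sine wave of~\eqref{eq:negative} to pairs $(x_1,x_2)$ as follows. For $\psi\in\R$ let
\begin{equation}\label{eq:path}
\tau=\tau_*+\lambda\sin2\psi,\qquad u_1=\psi-\tau,\qquad u_2=\psi+\tau,\qquad x_i=e^{u_i/K}.
\end{equation}
As $2|\lambda|<1$, both $u_1$ and $u_2$ are increasing homeomorphisms of $\R$ as functions of $\psi$. So~\eqref{eq:path} parametrises the graph $x_2=T(x_1)$ of an increasing homeomorphism $T$ of $(0,\infty)$. Since $\pi/16\leq\tau\leq3\pi/16$,
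\begin{equation}\label{eq:T}
e^{\pi/(8K)}x\leq T(x)\leq e^{3\pi/(8K)}x .
\end{equation}

\begin{proposition}\label{prop:selfsimilar}
If $\eta$ is sufficiently small, then $D_{w_0}(x,T(x))\leq-\frac12\kappa\eta^2$ for all $x>0$.
\end{proposition}

\begin{proof}
We use the parametrisation~\eqref{eq:path}. Implied constants are independent of $\eta$ and $\psi$. Cancelling the factor $e^{\psi/K}$ in the definition of $m$ gives
\[
m=\eta\,\frac{e^{\tau/K}\sin u_2-e^{-\tau/K}\sin u_1}{2K\sinh(\tau/K)}
=\eta\Big(\frac{\cos\psi\sin\tau}{\tau}+O(K^{-1})\Big).
\]
By~\eqref{eq:fprime}, $f'(x_2)-f'(x_1)=\eta\big(-2\sin\psi\sin\tau+O(K^{-1})\big)$. As $mf'(x_i)=O(\eta^2)$ and $K^{-1}=\eta^3$, we obtain
\[
\log\frac{1+mf'(x_1)}{1+mf'(x_2)}=-m\big(f'(x_2)-f'(x_1)\big)+O(\eta^4)=\eta^2\,\frac{\sin^2\tau}{\tau}\sin2\psi+O(\eta^4).
\]
From~\eqref{eq:fw} we have exactly
\[
\log\frac{w_0(x_2)}{w_0(x_1)}=\frac{2\tau}{K}-\eta^2\big(2A\sin2\tau\,\sin2\psi+2\beta\sin4\tau\,\cos4\psi\big).
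\]
The sum of these two expressions is
\[
D_{w_0}(x_1,x_2)=\eta^2G_\beta(2\psi,\tau)+O(\eta^3),
\]
and the claim follows from~\eqref{eq:negative}.
\end{proof}

\begin{remark}
The proposition says that for each pair $(x,T(x))$ the strip is thicker at the point nearer the origin, if thickness is measured perpendicular to the chord joining the pair. Nevertheless the thickness tends to zero at the origin. There is no contradiction, because the direction of measurement changes from one pair to the next.
\end{remark}

\subsection{Closing up the Curve}
\label{ssec:closing}

Fix $\eta$ as in Proposition~\ref{prop:selfsimilar}, with $2\eta\leq\epsilon/2$. By continuity we can choose $X>T(1)$ so that
\begin{equation}\label{eq:segment}
D_{w_0}(1,x_2)\leq-\tfrac14\kappa\eta^2\qquad\text{for }T(1)\leq x_2\leq X .
\end{equation}
Let $\chi:[0,X]\to[0,1]$ be a smooth function which equals $1$ on $[0,T(1)]$, is positive on $[0,X)$, and has $\chi(X)=0$ and $\chi'(X)<0$. Put
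\[
w=\chi w_0,\qquad g=f-\delta w,
\]
and let $\gamma$ be the union of the graphs of $f$ and $g$ over $[0,X]$. The pair $f,w$ satisfies the hypotheses of Proposition~\ref{prop:valley} for some $\Lambda$. Only $\delta$ remains to be chosen. We require $\Lambda\delta\leq\epsilon/2$, so that $f$ and $g$ are $\epsilon$-Lipschitz. Define a continuous function on $I(\gamma)$ by
\[
B=\min\big(1-x_1,\ x_2-T(x_1)\big).
\]

\begin{lemma}\label{lem:graphbarrier}
If $\delta>0$ is sufficiently small, then $B$ is a barrier for $\gamma$. Moreover, the shorter side of every inscribed rectangle with $B>0$ is less than $\epsilon$ times its longer side.
\end{lemma}

\begin{proof}
Suppose an inscribed rectangle has $B=0$. There are two cases.
\begin{enumerate}[label=(\roman*)]
\item $x_1\leq1$ and $x_2=T(x_1)$. Then $\chi(x_1)=\chi(x_2)=1$, so $D_w=D_{w_0}\leq-\frac12\kappa\eta^2$ by Proposition~\ref{prop:selfsimilar}.
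\item $x_1=1$ and $T(1)\leq x_2<X$. Then $D_w=D_{w_0}+\log\chi(x_2)\leq-\frac14\kappa\eta^2$ by~\eqref{eq:segment}.
\end{enumerate}
Both contradict Proposition~\ref{prop:valley} once $C\delta<\frac14\kappa\eta^2$. So $B$ is a barrier.

If $B>0$, then $x_2-x_1>(e^{\pi/(8K)}-1)x_1$ by~\eqref{eq:T}. Proposition~\ref{prop:valley} now gives
\[
\frac{|P_1-Q_1|}{|P_1-P_2|}=\frac{t}{x_2-x_1}\leq\frac{4\Lambda\delta}{3(e^{\pi/(8K)}-1)},
\]
which is less than $\epsilon$ for small $\delta$.
\end{proof}

We fix such a $\delta$, and examine the rectangles near the tip $p=(X,f(X))$.

\begin{lemma}\label{lem:tip}
There is an open arc $J\subset\gamma$ containing $p$ such that every inscribed rectangle with a vertex in $J$ has $B>0$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of inscribed rectangles with $B\leq0$ and with a vertex tending to $p$. Applying~\eqref{eq:thickness} at the abscissa of that vertex shows that $t\to0$. It follows that $x_2\to X$. Applying~\eqref{eq:thickness} at $x_1$ shows that $w(x_1)\to0$. So along a subsequence either $x_1\to0$ or $x_1\to X$.

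If $x_1\to0$, then $T(x_1)\to0$ and $B\to\min(1,X)>0$, a contradiction.

If $x_1\to X$, then all four vertices tend to $p$. The sides $P_1P_2$ and $Q_1Q_2$ are chords of the graphs of $f$ and $g$, so their slopes tend to $f'(X)$ and $g'(X)$ respectively. These sides are parallel, and hence $f'(X)=g'(X)$. But $f'(X)-g'(X)=\delta w_0(X)\chi'(X)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Let $S\subset I(\gamma)$ be connected, with $V(S)\cap J\neq\emptyset$. By Lemma~\ref{lem:tip}, the barrier $B$ is positive at some member of $S$, and therefore on all of $S$. Lemma~\ref{lem:graphbarrier} gives the bound on the sides. In particular $S$ contains no square.

For each type of family in Definition~\ref{def:types}, the set $V(S)$ omits only finitely many points of $\gamma$, so it meets $J$. Thus no family of any of the three types contains a square. Elliptic and hyperbolic families contain squares by definition, so $\gamma$ has neither. By Theorem~\ref{thm:trichotomy}, it has a parabolic family of graceful rectangles.
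\end{proof}

\begin{corollary}\label{cor:sharp}
For each of the three types in Definition~\ref{def:types}, there is a rectifiable Jordan curve which has a family of that type and none of the other two.
\end{corollary}

\begin{proof}
Theorems~\ref{thm:convex} and~\ref{thm:graphs} cover the elliptic and parabolic types. A non-circular ellipse has four points which are not vertices of inscribed rectangles~\cite[\S1]{Schwartz}. So it has no elliptic or parabolic family, and by Theorem~\ref{thm:trichotomy} it has a hyperbolic one.
\end{proof}

\section{Discussion and Future Work}
\label{sec:discussion}

Our aim was to decide whether inscribed rectangles can always be continued through all shapes, or at least from a family which covers the curve to a square. Perturbing a circle and a thin strip, we have found that neither is possible in general. This does not disprove the square or rectangular peg conjectures. Our curves are rectifiable, so they inscribe rectangles of every aspect ratio by~\cite{AI}. What Theorem~\ref{thm:graphs} shows is that the family supplied by the trichotomy may have to avoid all the squares. Toeplitz's conjecture therefore cannot be proved by ruling out the parabolic case.

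Several questions remain. Our counterexamples among polygons are obtained by approximation, and we do not know the least number of sides of a polygon with no hyperbolic family. The curve in Theorem~\ref{thm:graphs} has two singular points, and one may ask whether a single singular point is enough for a curve with only the parabolic case. Finally, it would be useful to have a checkable condition which guarantees a hyperbolic family. Families of rectangles in a smooth curve can degenerate only at critical points of $\DT_\gamma$, so the persistence diagrams of~\cite{BSY} are a natural place to look. The first case to consider is that of a smooth convex curve whose transform has only two critical points off the boundary of the M\"obius band.

\end{document}
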